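# A short proof that odd Temperley–Lieb algebras have trivial homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sroka proved that the homology of a Temperley–Lieb algebra on an odd number of strands vanishes in positive degrees, for every commutative ring and every parameter. We deduce this from one zigzag identity and one short exact sequence. A supplement shows that the same two facts give the sharp vanishing range for an even number of strands.

## 1. Introduction

Let $R$ be a commutative unital ring and let $a\in R$. Let $\mathrm{TL}_n(a)$ be the Temperley–Lieb algebra. Its trivial module $\mathbf 1$ is a copy of $R$ on which the generators $U_1,\dots,U_{n-1}$ act as zero.

**Theorem** (Sroka [S, Theorem A]). *If $n$ is odd, then*
$$\operatorname{Tor}_0^{\mathrm{TL}_n(a)}(\mathbf 1,\mathbf 1)=R,\qquad \operatorname{Tor}_q^{\mathrm{TL}_n(a)}(\mathbf 1,\mathbf 1)=0\quad\text{for all } q>0.$$

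### Previous work

Boyd and Hepworth [BH] proved this vanishing in a range of degrees, and in all degrees under hypotheses on $R$ and $a$. Randal-Williams [RW] weakened their hypotheses. I know of three proofs of the full theorem.

1. Sroka [S] builds a "cellular Davis complex" from left ideals indexed by sets of disjoint cups. He shows that it resolves $\mathbf 1$ by splitting it into chain complexes of simplices. He then proves each ideal projective by a case analysis and an induction, and computes its zeroth homology. He finishes with spectral sequences, although these are avoidable for odd $n$.
2. Boyde [B1] avoids auxiliary complexes and spectral sequences. He filters the algebra by the number of through strands, and uses a meander construction to find an idempotent generator for the left ideal of each link state. He then applies a change-of-rings theorem along the resulting tower of quotient algebras.
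3. Boyde [B2] recasts Sroka's argument using a variant of cellular algebras and his general theorem on idempotent covers.

### What is new

The contribution of this note is the proof in Section 2. It constructs no resolution, never changes the ring, and makes no analysis of link states or sets of cups. Its combinatorics consists of straightening a zigzag and inserting a cup. Its only homological tool is the long exact sequence of Tor. It uses no result from the papers above.

The ingredients have precedents. The zigzag is the relation $U_iU_{i\pm1}U_i=U_i$, which also underlies the retractions in [S]. After some endpoints are bent to the other side, Lemma 2 is the classical restriction sequence for cell modules [RSA, §4].

The modules $P_n^k$ below are the induced modules $\mathrm{TL}_n\otimes_{\mathrm{TL}_k}\mathbf 1$. Boyd and Hepworth [BH, §3] treat these by induction on $k$, using infinite "inductive resolutions". For general $a$ their induction stops at $k=n-1$, one step before the trivial module.

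The new step is to run the induction on rectangular diagrams, letting the number of right endpoints vary too. A short exact sequence then replaces the infinite resolution, and for odd $n$ the induction reaches $k=n$.

## 2. The proof

### Diagrams

An *$(l,m)$-diagram* is a noncrossing pairing of $l$ points on the left side and $m$ points on the right side of a rectangle. The points on each side are numbered from the bottom. Let $D(l,m)$ be the free $R$-module on these diagrams. Gluing diagrams side by side, and replacing each closed loop by a factor $a$, gives associative products $D(l,m)\times D(m,p)\to D(l,p)$. A *cup* is an arc joining two adjacent right points $\{i,i+1\}$.

Like the earlier proofs, we use Kauffman's description of the algebra ([K], [BDP], [KT, Theorem 5.34]):
$$A:=\mathrm{TL}_n(a)=D(n,n),\qquad \mathbf 1=A/I,$$
where $I$ is spanned by the non-identity diagrams. These are exactly the diagrams with a cup, since a non-identity diagram joins two right points and an innermost such arc is a cup.

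For a left $A$-module $X$, write $H_*(X)=\operatorname{Tor}^A_*(\mathbf 1,X)$. Thus $H_*(A)$ is $A/I=R$, concentrated in degree $0$.

From now on $0\le k\le m\le n$ and $m\equiv n \pmod 2$. Put
$$P_m=D(n,m),\qquad P_m^k=P_m\big/\big\langle\text{diagrams with a cup inside }\{1,\dots,k\}\big\rangle .$$
Gluing on the left never destroys a cup, so these are left $A$-modules. By definition,
$$P_m^0=P_m^1=P_m,\qquad P_n=A,\qquad P_n^n=\mathbf 1 .$$

### The zigzag

**Lemma 1.** *If $0<m<n$, then $H_*(P_m)=0$.*

*Proof.* Let $v$ be the $(m,n)$-diagram with right arcs $\{m,m+1\},\{m+2,m+3\},\dots,\{n-2,n-1\}$. Let $u$ be the $(n,m)$-diagram with left arcs $\{m+1,m+2\},\dots,\{n-1,n\}$. In both, the other $m$ strands run from left to right.

In $vu$, the first $m-1$ strands go straight across, and the last one zigzags through the middle points $n,n-1,\dots,m$. So there are no loops, and $vu$ is the identity $(m,m)$-diagram. Here is the case $m=1$, $n=5$:

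```
          v     u
left 1 ───── 5 ──╮
         ╭── 4 ──╯
         ╰── 3 ──╮
         ╭── 2 ──╯
         ╰── 1 ───── right 1
```

Hence the identity of $P_m$ factors as
$$P_m\xrightarrow{\;x\mapsto xv\;}A\xrightarrow{\;y\mapsto yu\;}P_m .$$
The first map lands in $I$, because $v$ has a cup. It therefore induces the zero map into $H_*(A)=A/I$. So the identity of $H_*(P_m)$ is zero. ∎

### The exact sequence

**Lemma 2.** *For $2\le k\le m$ there is an exact sequence of left $A$-modules*
$$0\longrightarrow P_{m-2}^{k-2}\longrightarrow P_m^{k-1}\longrightarrow P_m^{k}\longrightarrow 0 .$$

*Proof.* Insert two new right points in positions $k-1,k$ and join them. This is a bijection from the $(n,m-2)$-diagrams to the $(n,m)$-diagrams containing the cup $\{k-1,k\}$. It commutes with gluing on the left.

The point $k-1$ is now occupied. So the new diagram has a cup inside $\{1,\dots,k-1\}$ exactly when the old one has a cup inside $\{1,\dots,k-2\}$. Insertion therefore identifies $P_{m-2}^{k-2}$ with the span of those basis diagrams of $P_m^{k-1}$ that contain the cup $\{k-1,k\}$. This span is the kernel of the quotient map $P_m^{k-1}\to P_m^k$. ∎

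### Proof of the Theorem

Let $n$ be odd. We show by induction on $k$ that the quotient map induces an isomorphism
$$H_*(P_m)\cong H_*(P_m^k)\tag{1}$$
for all odd $m$ with $k\le m\le n$.

For $k\le1$ the two modules are equal. Let $k\ge2$. Since $m\ge 2$ is odd, we have $0<m-2<n$. The inductive hypothesis and Lemma 1 give
$$H_*(P_{m-2}^{k-2})\cong H_*(P_{m-2})=0 .$$
The long exact sequence of Lemma 2 now gives $H_*(P_m^{k-1})\cong H_*(P_m^k)$, which completes the induction.

Taking $k=m=n$ in (1) gives $H_*(\mathbf 1)\cong H_*(A)$. This is $R$, concentrated in degree $0$. ∎

## 3. Supplement: an even number of strands

This section is not needed for the Theorem. We used oddness only to avoid $P_0$, the one module $P_m$ with $m<n$ that Lemma 1 does not cover. Keeping track of $P_0$ recovers Theorems B and C of [S], and then the sharp range of [BH].

Let $n\ge2$ be even, and put $W_m=P_m^m$. Thus $W_0=P_0$ and $W_n=\mathbf 1$. Lemma 2 gives exact sequences
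$$0\to W_{m-2}\to P_m^{m-1}\to W_m\to0\qquad(m=2,4,\dots,n).\tag{2}$$
Tor groups in negative degrees are zero by convention.

**Proposition 3.** *For $q>0$ we have $H_q(\mathbf 1)\cong H_{q-n/2}(P_0)$. These groups vanish if $a$ is a unit.*

Sroka's module $\operatorname{Cup}(M)$ is the span of the $(n,n)$-diagrams with cups $\{1,2\},\dots,\{n-1,n\}$. Erasing these cups identifies it with $P_0$. So the proposition is [S, Theorem B] together with the even case of [S, Theorem C]. The latter is originally [BH, Theorem A].

*Proof.* The induction proving (1) works for all pairs $k<m$. Indeed, this inequality passes to the other two terms in Lemma 2, and for $k\ge2$ it forces $m-2>0$.

So for $m<n$ the middle term of (2) has zero homology, and $H_q(W_m)\cong H_{q-1}(W_{m-2})$ for all $q$. For $m=n$ the middle term has homology $R$ in degree $0$, which maps isomorphically onto $H_0(\mathbf 1)$. The same formula therefore holds for $m=n$ when $q>0$. Composing these $n/2$ isomorphisms proves the first assertion.

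If $a$ is a unit, let $u$ be any $(n,0)$-diagram and let $v$ be $a^{-n/2}$ times its mirror image. Then $vu=1$, and the proof of Lemma 1 gives $H_*(P_0)=0$. ∎

The vanishing range in the next result is due to Boyd–Hepworth [BH] and Randal-Williams [RW]. The value $R/a$ appears in [BBRS], which also describes the higher groups.

**Proposition 4.** *We have $H_q(\mathbf 1)=0$ for $0<q<n-1$, and $H_{n-1}(\mathbf 1)\cong R/aR$.*

*Proof.* We run the same induction in the other variable of Tor. A bar denotes the mirror-image right module, so $\bar P_m=D(m,n)$. Put $T_*(Y)=\operatorname{Tor}_*^A(Y,P_0)$.

Let $E_m^k$ be $D(m,0)$ modulo the diagrams that join two adjacent points of $\{1,\dots,k\}$. The proof of Lemma 2 does not depend on the number of points on the opposite side, so it gives exact sequences
$$0\to E_{m-2}^{k-2}\to E_m^{k-1}\to E_m^k\to0.\tag{3}$$
Gluing defines maps $\bar P_m^k\otimes_AP_0\to E_m^k$. They commute with the maps in (3) and in the mirror image of Lemma 2.

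*Claim. For $k<m$, gluing is an isomorphism $T_0(\bar P_m^k)\cong E_m^k$, and $T_q(\bar P_m^k)=0$ for $q>0$.*

First let $k\le1$. The claim is clear for $m=n$. For $0<m<n$, take $u$ and $v$ from Lemma 1. Left multiplication by them makes $\bar P_m$ a retract of $A$, hence projective. It also makes the gluing map a retract of the isomorphism $A\otimes_AP_0\to P_0$, hence an isomorphism.

Now let $k\ge2$. By induction and the long exact sequence, $T_q(\bar P_m^k)=0$ for $q\ge2$, while $T_1(\bar P_m^k)$ and $T_0(\bar P_m^k)$ are the kernel and cokernel of $E_{m-2}^{k-2}\to E_m^{k-1}$. So (3) proves the claim.

If $m\ge4$, every $(m,0)$-diagram has an arc avoiding the point $m$, and an innermost such arc joins adjacent points. Hence $E_m^{m-1}=0$. The mirror image of (2) then gives $T_q(\bar W_m)\cong T_{q-1}(\bar W_{m-2})$ for $m\ge4$ and all $q$. Together with Proposition 3, this yields
$$H_q(\mathbf 1)\cong T_{q-n/2}(\bar W_n)\cong T_{q-n+1}(\bar W_2)\qquad(q>0).$$
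The right side is zero for $q<n-1$.

Finally, the mirror image of (2) for $m=2$ shows that $T_0(\bar W_2)$ is the cokernel of the gluing map
$$D(0,n)\otimes_AD(n,0)\to E_2^1\cong R .$$
A pair of diagrams maps to $a^\ell$, where $\ell\ge1$ is the number of loops formed. The pairings $\{2,3\},\dots,\{n-2,n-1\},\{1,n\}$ and $\{1,2\},\dots,\{n-1,n\}$ form a single loop. So the image is $aR$. ∎
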